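# A Polynomial-Time Polylogarithmic Approximation for Virtual Network Embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virtual network embedding asks for a placement and routing of a request graph in a capacitated substrate network. Known polylogarithmic approximations for its congestion restrict the topology of one of the two graphs. We give a randomized polynomial-time polylogarithmic approximation for arbitrary undirected requests and substrates with polynomially bounded bandwidths. It allows any number of node resources and arbitrary placement restrictions. Routing is splittable. Single-path routing adds a term that depends on the ratio of demands to capacities, and we prove that such a term is necessary unless P = NP.

## 1. Introduction

### The problem

A *request* is an undirected graph $H$. Its edges have bandwidth demands, and its vertices have vectors of resource demands and lists of allowed hosts. A *substrate* is a connected undirected graph $G$. Its links have bandwidth capacities, and its nodes have vectors of resource capacities. Parallel edges are allowed.

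An *embedding* places each request vertex on an allowed host and routes each request edge between the hosts of its endpoints. Several vertices may share a host. Each route is a flow in a *splittable* embedding and one path in a *single-path* embedding. The *congestion* is the largest ratio of load to capacity over all links and node resources. Let OPT be the minimum splittable congestion, which we assume is finite.

Bandwidth demands and capacities are positive integers. Let $N$ be a sufficiently large upper bound on these integers and on the numbers of vertices, edges and resource types. All other data are arbitrary nonnegative rationals. "Polynomial time" means polynomial in $N$ and the input length.

The request may be disconnected, so it can represent a batch of requests. Directed requests on full-duplex links, with equal capacity in both directions, reduce to this model with a loss of a factor 2.

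### Previous results

Deciding whether the capacities can be met exactly is NP-hard [15], even on a two-node substrate [6]. The main positive results are the following.

* **Small requests.** Figiel, Kellerhals, Niedermeier, Rost, Schmid and Zschoche [6] find a minimum-cost embedding of an $r$-vertex request in an $s$-node tree in time $O(3^r(s+r^2))$.
* **Special request topologies.** Bansal, Lee, Nagarajan and Zafer [5] approximate congestion within $O(d^2\log(nd))$ in time $n^{O(d)}$ for depth-$d$ tree requests on $n$-node substrates. They also obtain a polylogarithmic ratio for uniform complete requests. The approximations with capacity violations in [13, 14] need requests of bounded treewidth to run in polynomial time.
* **Star substrates.** Min-max graph partitioning is the case of a star of identical servers. Bansal et al. [4] give a bicriteria $O(\sqrt{\log n\log k})$-approximation for $n$ vertices and $k$ servers.
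* **General rounding tools.** Bamas, Li and Rohwedder [3] round dynamic programs with packing constraints. They obtain polylogarithmic violation in quasi-polynomial time, or violation $n^\varepsilon$ in polynomial time.

With $d$ resource types, edgeless requests already include vector scheduling. Hence a ratio of $(\log d)^{1-\varepsilon}$ is impossible unless NP has zero-error quasi-polynomial algorithms [16].

To our knowledge, no polylogarithmic approximation was known for general requests, even on tree substrates. In polynomial time, none was known even when both graphs are trees.

### New results

Let $\rho$ be the largest bandwidth demand divided by the smallest link capacity.

**Theorem 1.** For every request and substrate, one can find in expected polynomial time

1. a splittable embedding of congestion $O(\log^{35}N)\cdot\mathrm{OPT}$, and
2. a single-path embedding of congestion $O(\log^{35}N)\cdot \mathrm{OPT}+O(\rho\log N)$.

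On tree substrates routes are unique, so the additive term disappears. Under the usual no-bottleneck assumption $\rho\le1$, every feasible instance gets a single-path embedding with polylogarithmic capacity violation. In general, linear dependence on $\rho$ is necessary.

**Theorem 2.** For every $\varepsilon>0$, it is NP-hard to distinguish instances with a single-path embedding of congestion at most 1 from instances in which every single-path embedding has congestion at least $\rho$. This holds with two resource types and $\rho\ge N^{1/2-\varepsilon}$.

**Corollary 3.**

(a) Let the substrate be a tree of depth $O(\log N/\log\log N)$ with nonnegative placement costs and per-unit link costs, and suppose a feasible embedding exists. In expected polynomial time one can find an embedding of congestion $O(\log^{31}N)$ whose cost is $O(\log^{31}N)$ times the minimum feasible cost.

(b) If arbitrary requests arrive online and stay forever, there is an $O(\log^{37}N)$-competitive algorithm for splittable congestion on any substrate. It takes expected polynomial time per request.

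Part (a) covers the fat-tree topologies that motivate [6], with no limit on the request size. We have not optimized the exponents.

### Method

We first replace both graphs by shallow trees that approximate their cuts. The main difficulty is then to embed one tree in the other. Conditioning a linear program on the positions of all ancestors of a request vertex, as in [5], takes quasi-polynomial size. We avoid this in three steps.

1. We cut an optimal solution into nested connected *pieces*. Each piece can afford the cuts made by any piece that starts higher in the request tree. Chains of pieces have only polynomially many descriptions, which gives a polynomial-size LP (Section 3).
2. We remove small probabilities from the LP solution without compounding the loss over the levels (Section 4).
3. We sample a few candidate pieces and divide the vertices among them in an order that makes every new cut affordable (Section 5).

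Conditional capacity constraints and top-down rounding follow ideas in [5, 7].

## 2. Reduction to shallow trees

Write $\delta_G(S)$ for the weight of the edges of $G$ with exactly one endpoint in $S$. For a map into a rooted tree $T$, let $S_x$ be the set of vertices mapped into the subtree of $x$. Our main technical result is the following.

**Theorem 4.** Let $R$ be a rooted tree on vertex set $V$, with nonnegative integer edge weights and at most $D$ vertices on each root-leaf path. Let $T$ be a rooted tree with all leaves at depth $h\ge1$. Consider constraints with nonnegative coefficients on a map $\pi$ from $V$ to the leaves of $T$:

$$\sum_{x\in T}a_i(x)\,\delta_R(S_x)+\sum_{v\in V}d_i(v,\pi(v))\le1\qquad(i\in I).\tag{1}$$

Suppose that $|V|$, $|T|$, $|I|$ and the weights are $N^{O(1)}$, that $D=O(\log N)$, and that $h=O(\log N/\log\log N)$. In expected polynomial time one can either certify that (1) is infeasible or find a map for which every left side is at most

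$$\beta=O(D^7h^{18}\log^3N)=O(\log^{28}N).$$

This section derives Theorem 1 and Corollary 3 from Theorem 4.

Let $T$ be a weighted tree whose node set contains $U=V(G)$. For $S\subseteq U$ put $\operatorname{cut}_T(S)=\min\{\delta_T(S'):S'\cap U=S\}$. Call $T$ an *$\alpha$-sparsifier* of $G$ if

$$\delta_G(S)\le\operatorname{cut}_T(S)\le\alpha\,\delta_G(S)\qquad\text{for all }S\subseteq U.$$

We use two published results.

* **Tree sparsifiers [11].** An $O(\log^{3/2}N\log\log N)$-sparsifier can be computed in polynomial time.
* **Flow-cut gap [2, 9].** If every cut $S$ separates total demand at most $\lambda\delta_G(S)$, the demands have a splittable routing of congestion $O(\lambda\log N)$. It can be found by linear programming.

The next lemma reduces the depth. Its construction is in the spirit of boundary-linked expander hierarchies [8].

**Lemma 5.** Both $G$ and $H$ have polynomial-time computable $\alpha$-sparsifiers with $\alpha=O(\log^3N)$, depth $O(\log N/\log\log N)$, and integer weights at most $N^{O(1)}$. For a connected graph the weights are positive.

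*Proof.* It suffices to treat a connected graph $G$, since trees for the components can be joined by edges of weight zero.

Start with the tree $T^0$ from [11]. Reset the weight of each edge to the weight of the cut it induces in $G$. No weight increases. The lower sparsifier inequality persists because the edges of $G$ can be routed along their tree paths within the new weights. Delete branches that contain no vertex of $G$. The weights are now positive integers with total $W_0=N^{O(1)}$.

Put $K=\sqrt{\log N}$, $r=\lfloor\log_K W_0\rfloor+1$ and $K'=2(r+1)K$. We obtain $T^{i+1}$ from the rooted tree $T^i$ by processing its edges bottom-up. For an edge $e$, let $C_e$ be the set of nodes reached from its lower endpoint by descending along unmarked edges. Let $E_e$ be the set of marked edges hanging directly below $C_e$. Mark $e$ if

$$w(e)<\frac{\deg(C_e)}{K'}+\frac r{r+1}\,w(E_e),\tag{2}$$

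where $\deg$ is the sum of weighted degrees in $T^i$. Then contract all unmarked edges.

Let $W_i$ be the total weight of $T^i$. Over marked $e$, the sets $C_e$ are disjoint, and so are the sets $E_e$. Summing (2) gives $W_{i+1}\le 2W_i/K'+\frac r{r+1}W_{i+1}$, that is, $W_{i+1}\le W_i/K$. Within $r$ rounds one node remains, and we stop.

Let $T^*$ be the hierarchy of these contractions. Each node $a$ of $T^i$ is joined, with weight $\deg(a)$, to the node of $T^{i+1}$ that contains it. The edges of $T^0$ can be routed in $T^*$ within these weights, so $\operatorname{cut}_{T^0}\le\operatorname{cut}_{T^*}$.

Conversely, take a maximum flow from $S$ to $U\setminus S$ in $T^*$ and reroute its paths in $T^0$. Paths with exactly one end in a node $a$ of $T^i$ carry at most $\deg(a)$. Let $\chi_i$ be the largest congestion on an edge that survives in $T^i$, with $\chi_i=0$ for the final tree.

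A path through an unmarked edge $e$ of $T^i$ either ends in $C_e$ or uses $E_e$. Since (2) fails for $e$, its load is at most

$$\deg(C_e)+\chi_{i+1}w(E_e)\le\max\{K',(1+1/r)\chi_{i+1}\}\,w(e).$$

Thus $\chi_0\le(1+1/r)^rK'\le3K'$. Hence $\operatorname{cut}_{T^*}\le3K'\operatorname{cut}_{T^0}$, and $K'=O(\log^{3/2}N/\log\log N)$. ∎

**Lemma 6.** Let $R$ be an $\alpha$-sparsifier of $H$ and let $T$ be a rooted tree. Every map $V(H)\to V(T)$ has an extension to $V(R)$ whose sets $\bar S_x$ satisfy $\delta_R(\bar S_x)\le\alpha\delta_H(S_x)$ for all $x$. Every extension satisfies $\delta_H(S_x)\le\delta_R(\bar S_x)$.

*Proof.* The second statement is immediate from the definition. For the first, let $P_x$ be a set of minimum cardinality attaining $\operatorname{cut}_R(S_x)$.

If $y$ is below $x$, then $P_x\cap P_y$ and $P_x\cup P_y$ are candidates for $S_y$ and $S_x$. By submodularity both are optimal, so $P_y\subseteq P_x$. If $x$ and $y$ are incomparable, the inequality $\delta_R(P_x\setminus P_y)+\delta_R(P_y\setminus P_x)\le\delta_R(P_x)+\delta_R(P_y)$ shows in the same way that $P_x\cap P_y=\emptyset$.

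Send $v$ to the deepest $x$ with $v\in P_x$, or to the root if there is none. Then $\bar S_x=P_x$ for every non-root $x$. ∎

**Proof of Theorem 1.** Let $R$ and $T$ be the sparsifiers of $H$ and $G$ from Lemma 5. Let $c_x$ be the weight of the edge above $x$ in $T$. As in [6], we represent each node of $T$ by a new leaf. We attach these leaves by unconstrained paths so that they all have the same depth.

For a guess $\lambda$, impose the following constraints on maps of $V(R)$:

* $\delta_R(\bar S_x)\le\alpha\lambda c_x$ for each original non-root node $x$;
* each node resource has load at most $\lambda$ times its capacity;
* each vertex of $H$ is placed on an allowed host.

These have the form (1). For the last, give each forbidden placement the coefficient $2\beta$, so that an approximate solution also avoids it. A placement that uses a resource of capacity zero counts as forbidden.

Suppose $\lambda\ge\mathrm{OPT}$, and let $U_x$ be the set of substrate nodes in the subtree of $x$. An optimal embedding has $\delta_H(S_x)\le\lambda\delta_G(U_x)\le\lambda c_x$. By Lemma 6 the constraints are feasible.

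Whenever Theorem 4 returns a map, restrict it to $V(H)$. Its node congestion is at most $\beta\lambda$, and $\delta_H(S_x)\le\alpha\beta\lambda c_x$. The tree path of any demand separated by $S\subseteq V(G)$ crosses a minimum tree cut for $S$. So the total demand separated by $S$ is at most

$$\alpha\beta\lambda\operatorname{cut}_T(S)\le\alpha^2\beta\lambda\,\delta_G(S).$$

The flow-cut gap gives congestion $O(\alpha^2\beta\lambda\log N)=O(\lambda\log^{35}N)$.

Positive finite values of OPT lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$, so it suffices to try polynomially many powers of two for $\lambda$. A small enough guess also handles $\mathrm{OPT}=0$.

For part 2, let each request edge independently choose one path from its flow [12]. Each choice adds at most $\rho$ to the congestion of a link. The Chernoff bound gives the claim. ∎

**Proof of Corollary 3.** (a) Use $T=G$ and $\lambda=1$. Add a constraint bounding the cost by a budget, in which the load of the link above $x$ is taken to be $\delta_R(\bar S_x)/\alpha$. Try powers of two for the budget. By Lemma 6, congestion and cost each lose $O(\alpha\beta)$.

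(b) We use exponential prices, as in [1, 5]. Let $J$ index the tree-edge and node-resource constraints above, normalized to have right side 1. If $\lambda$ is at least the offline optimum, Lemma 6 gives load vectors $z_t^*$ for the requests with $\sum_tz_t^*\le\mathbf1$.

Let $L$ be our accumulated load, and set $p_j=e^{L_j/(8\beta)}$. Theorem 4 with an added budget constraint finds a load vector $z_t\le\beta\mathbf1$ with $p\cdot z_t\le2\beta\,p\cdot z_t^*$. The potential $\Phi=\sum_jp_j$ then grows by at most $p\cdot z_t/(4\beta)\le p\cdot z_t^*/2$. Prices only increase, so $\Phi\le|J|+\Phi/2$. Hence $L_j\le8\beta\ln(2|J|)$.

If infeasibility is reported or $\Phi$ exceeds $2|J|$, double $\lambda$ and reset $L$. This costs a constant factor. Route the demands by Räcke's polynomial-time oblivious routing [10], whose congestion is within $O(\log N)$ of optimal for every demand set. In total we lose two more logarithmic factors than in Theorem 1. ∎

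## 3. The linear program

We now prove Theorem 4. In any rooted tree, $u\preceq v$ means that $u$ is an ancestor of $v$ or equals it, and $\prec$ is the strict version. In $R$, let $p(v)$ be the parent of $v$. We name each edge by its lower endpoint $v$ and write $w_v$ for its weight, with $w_{\rm root}=0$. Write $\delta=\delta_R$, and put $d_i(v,x)=0$ when $x$ is not a leaf.

### States

Let $\mathcal X$ consist of $0$ and the numbers $1,2,4,\dots$ up to twice the total weight of $R$. A *state* of level $|\sigma|=j\le h$ is a sequence

$$\sigma=((x_0,u_0,X_0),\dots,(x_j,u_j,X_j)).$$

Here $x_0$ and $u_0$ are the roots of $T$ and $R$, and $X_0=0$. For $l\ge1$ we require:

* $x_l$ is a child of $x_{l-1}$, and $u_{l-1}\preceq u_l$;
* $X_l\in\mathcal X$ and $X_l\ge w_{u_l}$;
* $X_l\ge X_{l-1}$ if $u_l=u_{l-1}$.

Write $(x_\sigma,u_\sigma,X_\sigma)$ for the last triple. The state describes a connected piece of $R$ placed below $x_\sigma$, with *top* vertex $u_\sigma$ and boundary *budget* $X_\sigma$.

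States form a tree under extension. Their number is at most $|T||V|(D|\mathcal X|)^h=N^{O(1)}$.

### Constraints

There is a variable $m_\sigma(v)\ge0$ for each state $\sigma$ and vertex $v\succeq u_\sigma$. For other $v$, put $m_\sigma(v)=0$. Define

$$b_\sigma=m_\sigma(u_\sigma),\qquad \partial_\sigma(v)=m_\sigma(p(v))-m_\sigma(v)\quad(v\succ u_\sigma),$$

$$\ell_i(\sigma)=\frac{a_i(x_\sigma)X_\sigma}{2D}\,b_\sigma+\sum_vd_i(v,x_\sigma)\,m_\sigma(v).$$

The LP has four families of constraints.

* **(L1)** The root state has $m\equiv1$. If $|\sigma|<h$, then $m_\sigma=\sum_{\sigma'}m_{\sigma'}$, summed over the children of $\sigma$.
* **(L2)** $\partial_\sigma(v)\ge0$.
* **(L3)** $\sum_{v\succ u_\sigma}w_v\partial_\sigma(v)\le X_\sigma b_\sigma$. Also $\sum_{v\succ z}w_v\partial_\sigma(v)\le w_zb_\sigma$ for each $z\succ u_\sigma$.
* **(L4)** $\sum_{\tau\succeq\sigma}\ell_i(\tau)\le b_\sigma$ for all $\sigma$ and $i$.

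The second part of (L3) is essential to the rounding. The connected components of the sets $S_x$ need not satisfy it, so we subdivide them.

**Lemma 7.** If (1) is feasible, so is the LP.

*Proof.* Fix a solution of (1). For each $x\in T$, define bottom-up in $R$

$$\mu_x(v)=\begin{cases}\sum_{c:\,p(c)=v}\min\{w_c,\mu_x(c)\}&v\in S_x,\\ \infty&v\notin S_x.\end{cases}$$

Keep edge $c$ if both its endpoints lie in $S_x$ and $\mu_x(c)\le w_c$. The *$x$-pieces* are the components of $S_x$ under the kept edges. For the root $x$, the only piece is $V$.

If $y$ is a child of $x$, then $\mu_y\ge\mu_x$ by induction. So every edge kept for $y$ is kept for $x$. Hence each $x$-piece is partitioned by pieces belonging to the children of $x$.

An *exit* of a piece $P$ is an edge $c$ with $p(c)\in P$ and $c\notin P$. By induction, for $z\in P$ the exits $c\succ z$ have total weight exactly $\mu_x(z)$. If $z$ is not the top of $P$, this is at most $w_z$. If $z\notin P$ lies below the top, there are no exits $c\succ z$.

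Give an $x$-piece with top $u$ the least budget $X_P\in\mathcal X$ with $X_P\ge\max\{w_u,\mu_x(u)\}$. Since $\mu_y\ge\mu_x$, the chain of pieces containing $P$ determines a valid state. Let $m_\sigma$ be the indicator of $P$ for this state, and let all other variables be zero. Then (L1)–(L3) hold.

For $u\in S_x$, another induction shows that $\mu_x(u)$ is at most the weight of the edges $v\succ u$ cut by $S_x$. If $u$ is a top, then it is the root, or its edge is cut by $S_x$, or $w_u<\mu_x(u)$. In each case $X_P$ is at most twice the weight of the cut edges $v\succeq u$. Each $v$ has at most $D$ ancestors, so

$$\sum_{x\text{-pieces }P}X_P\le2D\,\delta(S_x).$$

By (1), $\sum_\tau\ell_i(\tau)\le1$. This proves (L4) when $b_\sigma=1$. When $b_\sigma=0$, both sides vanish. ∎

Solve the LP, and report infeasibility if it has no solution. Otherwise discard all states with $b_\sigma=0$. By (L1) and (L2), all variables of these states and their descendants vanish. By (L1), for each vertex $u$ and level $j\ge|\sigma|$,

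$$\sum_{\tau\succeq\sigma,\ |\tau|=j,\ u_\tau=u}b_\tau\le m_\sigma(u)\le b_\sigma.\tag{3}$$

### Which cuts a state can afford

Set $\epsilon=1/(8Dh^3)$. The *significant edges* of $\sigma$ are

$$Z_\sigma=\{v\succ u_\sigma:\ \partial_\sigma(v)\ge\epsilon b_\sigma/(2D)\}.$$

Write $\sigma\trianglelefteq\tau$ if $u_\sigma\prec u_\tau$, or if $u_\sigma=u_\tau$ and $X_\sigma\le X_\tau$. This relation is transitive, and it holds whenever $\tau$ is a child of $\sigma$. From (L3) and $X_\tau\ge w_{u_\tau}$ we get

$$\sigma\trianglelefteq\tau\quad\Longrightarrow\quad w\bigl(Z_\sigma\cap\{v:v\succ u_\tau\}\bigr)\le\frac{2D}\epsilon X_\tau.\tag{4}$$

Note that (4) holds even if $\sigma$ and $\tau$ lie in different parts of the substrate.

## 4. Removing small probabilities

**Lemma 8.** One can compute functions $f_\sigma:V\to[0,1]$ with the following properties.

* **(F1)** $f_\sigma\le m_\sigma/b_\sigma$, and each nonzero value is at least $\epsilon/2$.
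* **(F2)** For the root state, $f$ is a positive constant.
* **(F3)** If $|\sigma|<h$, then $\sum_{\sigma'}b_{\sigma'}f_{\sigma'}\ge(1-\frac1{4h})\,b_\sigma f_\sigma$, summed over the children of $\sigma$.
* **(F4)** If $v\succ u_\sigma$ and $f_\sigma(v)\ne f_\sigma(p(v))$, then $v\in Z_\sigma$.

*Proof.* Put $\gamma_j=2\epsilon Dh(h-j)\le1/(4h)$. For $v\succeq u_\sigma$ define

$$n_\sigma(v)=\sum_{\tau\succeq\sigma,\ u_\tau\preceq v}b_\tau,\qquad g_\sigma(v)=m_\sigma(v)-\min_{u_\sigma\preceq z\preceq v}\bigl[\epsilon n_\sigma(z)+\gamma_{|\sigma|}m_\sigma(z)\bigr].$$

By (3) and (L2), for $u_\sigma\preceq z\preceq v$,

$$0\le n_\sigma(v)-n_\sigma(z)\le Dh\,m_\sigma(z).\tag{5}$$

*Step 1: $g$ varies no faster than $m$.* For $v\succ u_\sigma$ we claim

$$0\le g_\sigma(p(v))-g_\sigma(v)\le\partial_\sigma(v).\tag{6}$$

The upper bound holds because the minimum for $v$ ranges over a larger set. If that minimum is attained at some $z\prec v$, the difference equals $\partial_\sigma(v)\ge0$. Otherwise it is attained at $v$, and with $\gamma=\gamma_{|\sigma|}$,

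$$g_\sigma(v)=(1-\gamma)m_\sigma(v)-\epsilon n_\sigma(v)\le(1-\gamma)m_\sigma(p(v))-\epsilon n_\sigma(p(v))\le g_\sigma(p(v)).$$

*Step 2: the children cover their parent with slack.* Let $|\sigma|=j<h$ and $\gamma'=\gamma_{j+1}$. Write $g^+=\max\{g,0\}$. We claim

$$\sum_{\sigma':\,u_{\sigma'}\preceq v}g^+_{\sigma'}(v)\ge(1-\gamma')\bigl(g_\sigma(v)+\epsilon b_\sigma\bigr).\tag{7}$$

Let $z$ attain the minimum in $g_\sigma(v)$. Call a child *old* if $u_{\sigma'}\preceq z$, and *new* if $z\prec u_{\sigma'}\preceq v$. Let $g_{\rm old}$ and $g_{\rm new}$ be the sums of $g^+_{\sigma'}(v)$ over these classes. Let $m_{\rm old}$ and $m_{\rm new}$ be the corresponding sums of $m_{\sigma'}(v)$.

Over the old children, the values $m_{\sigma'}(z)$ sum to $m_\sigma(z)$, and the values $n_{\sigma'}(z)$ sum to $n_\sigma(z)-b_\sigma$. Using the candidate $z$ in each of their minima gives

$$g_{\rm old}\ge m_{\rm old}-\epsilon\bigl(n_\sigma(z)-b_\sigma\bigr)-\gamma'm_\sigma(z).$$

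Over the new children, the values $n_{\sigma'}(v)$ sum to at most $n_\sigma(v)-n_\sigma(z)$. Using the candidate $v$ and (5) gives

$$g_{\rm new}\ge(1-\gamma')m_{\rm new}-\epsilon Dh\,m_\sigma(z).$$

Since $g_{\rm old}\ge0$ and $1\le1/(1-\gamma')\le2$,

$$\frac{g_{\rm old}+g_{\rm new}}{1-\gamma'}\ge m_\sigma(v)-\epsilon n_\sigma(z)+\epsilon b_\sigma-(\gamma'+2\epsilon Dh)\,m_\sigma(z)=g_\sigma(v)+\epsilon b_\sigma.$$

*Step 3: definition of $f$.* For $v\succeq u_\sigma$, let $\hat v$ be the lowest vertex of $Z_\sigma\cup\{u_\sigma\}$ with $\hat v\preceq v$. Set

$$f_\sigma(v)=g_\sigma(\hat v)/b_\sigma+\epsilon/2\quad\text{if }g_\sigma(\hat v)>0,$$

and set $f_\sigma(v)=0$ in all other cases. Then (F4) holds.

By (6), $g_\sigma(v)\le g_\sigma(\hat v)\le g_\sigma(v)+\epsilon b_\sigma/2$. Hence $b_\sigma f_\sigma(v)\ge g^+_\sigma(v)$. Moreover, if $f_\sigma(v)>0$, then

$$b_\sigma f_\sigma(v)\le g_\sigma(v)+\epsilon b_\sigma\le m_\sigma(v),$$

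where the last step uses $n_\sigma\ge b_\sigma$. This proves (F1) and, together with (7), proves (F3).

The root state has no significant edges. By (3), its value of $g$ at the root of $R$ is at least $1-\epsilon(h+1)-\gamma_0\ge1/2$. This proves (F2). ∎

## 5. Rounding

Put $C_j=(1+\frac1{2h})^{h-j}\le2$. We will twice use the inequality

$$e^t\le1+\Bigl(1+\frac1{2h}\Bigr)t\qquad\text{for }0\le t\le\frac1{2h}.\tag{8}$$

### 5.1 Sampling candidates

Let $k=\lceil Ch^2\epsilon^{-1}\ln N\rceil$ for a sufficiently large constant $C$. Let $\kappa=(1-\frac1{2h})k$.

We build a random tree of *copies* of states, starting with one copy of the root state. For each child $\sigma'$ of $\sigma$, a copy of $\sigma$ receives a Poisson number of copies of $\sigma'$ as children, with mean $kb_{\sigma'}/b_\sigma$. All these numbers are independent. A copy inherits the notation of its state.

For a copy $\nu$, define

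$$y_i(\nu)=\frac{\ell_i(\nu)}{b_\nu},\qquad Y_i(\nu)=\sum_{\xi\succeq\nu}k^{|\nu|-|\xi|}\,y_i(\xi),$$

where the sum is over copies. Thus $Y_i(\nu)=y_i(\nu)+\frac1k\sum_{\nu'}Y_i(\nu')$. Here and below, $\nu'$ ranges over the children of $\nu$.

**Lemma 9.** With probability at least $1/2$, the tree has polynomial size and every copy $\nu$ satisfies:

* **(P1)** If $|\nu|<h$, then $\sum_{\nu'}f_{\nu'}(v)\ge\kappa f_\nu(v)$ for all $v$.
* **(P2)** At most $2k$ children of $\nu$ have any given top.
* **(P3)** $Y_i(\nu)\le3$ for all $i$.

*Proof.* Fix a copy $\nu$ of a state $\sigma$.

For (P1), assume $f_\nu(v)>0$. By (F3) and (F1), the sum has mean at least $(1-\frac1{4h})kf_\nu(v)\ge3k\epsilon/8$. It is a combination of independent Poisson variables with coefficients in $[0,1]$. The Chernoff bound with relative deviation $1/(4h)$ gives failure probability at most $e^{-k\epsilon/(100h^2)}$.

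For (P2), the count is Poisson with mean at most $k$, by (3). The failure probability is at most $e^{-k/3}$.

For (P3), fix $i$ and omit it from the notation. Let $\bar y(\sigma)=\sum_{\tau\succeq\sigma}\ell(\tau)/b_\sigma$, which is at most 1 by (L4). We show by downward induction on $j=|\sigma|$ that

$$\ln\mathbb E\,e^{sY(\nu)}\le C_j\,s\,\bar y(\sigma)\qquad\text{for }0\le s\le k/(4h).$$

At level $h$ this is an equality. At other levels, the Poisson moment formula, the induction hypothesis and (8) give

$$\begin{aligned}\ln\mathbb E\,e^{sY(\nu)}&\le s\,y(\nu)+\sum_{\sigma'}\frac{kb_{\sigma'}}{b_\sigma}\Bigl(e^{C_{j+1}s\bar y(\sigma')/k}-1\Bigr)\\&\le s\,y(\nu)+C_js\sum_{\sigma'}\frac{b_{\sigma'}}{b_\sigma}\bar y(\sigma')\ \le\ C_js\,\bar y(\sigma).\end{aligned}$$

Markov's inequality now gives $\Pr[Y(\nu)>3]\le e^{-k/(4h)}$.

By (3), the expected number of copies is $\sum_\sigma k^{|\sigma|}b_\sigma\le2|V|k^h$. This is polynomial because $k$ is polylogarithmic and $h=O(\log N/\log\log N)$. The expected number of violated conditions is at most

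$$2|V|k^h\,(2|V|+|I|)\,N^{-C/100},$$

which is below $1/4$ for large $C$. Apply Markov's inequality to both counts. ∎

Repeat the sampling, aborting oversized trees, until the conclusions of Lemma 9 hold. From now on the tree of copies is fixed.

### 5.2 Assigning vertices

Order the children of each copy by increasing depth of their tops in $R$. Break ties by increasing budget, and then arbitrarily. For each copy $\nu$, draw an independent uniform $\theta_\nu\in(0,1]$.

We assign sets $A_\nu\subseteq\{v:f_\nu(v)>0\}$ from the top down. The root receives $V$, which is allowed by (F2). If $|\nu|<h$ and its ordered children are $\nu_1,\nu_2,\dots$, send each $v\in A_\nu$ to the first child $\nu_t$ with

$$f_{\nu_1}(v)+\dots+f_{\nu_t}(v)\ge\theta_\nu\,\kappa\,f_\nu(v).\tag{9}$$

This child exists by (P1), and it has $f_{\nu_t}(v)>0$. Finally, set $\pi(v)=x_\nu$ for the level-$h$ copy $\nu$ that receives $v$.

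A vertex $v\in A_\nu$ goes to a child $\nu'$ with probability at most $f_{\nu'}(v)/(\kappa f_\nu(v))$. These bounds telescope. Since $(k/\kappa)^h\le2$ and $f_\nu(v)\ge\epsilon/2$, every copy $\xi\succeq\nu$ satisfies

$$\Pr[v\in A_\xi\mid A_\nu]\le\frac4\epsilon\,k^{|\nu|-|\xi|}f_\xi(v).\tag{10}$$

The next lemma confines the boundary of $A_\nu$ to a small set that is fixed before the assignment.

**Lemma 10.** For each copy $\nu$ there is an edge set $F_\nu$, not depending on the $\theta$'s, that always contains every edge cut by $A_\nu$ and satisfies

$$w(F_\nu)\le5kD^2h\,X_\nu/\epsilon.$$

*Proof.* Consider the copies $\xi\trianglelefteq\nu$ that are children of proper ancestors of $\nu$. There are at most $h$ such ancestors and at most $D$ possible tops. By (P2), there are at most $2kDh$ such copies.

Let $F_\nu$ consist of the edge above $u_\nu$, if it exists, together with the sets $Z_\xi\cap\{v:v\succ u_\nu\}$ for these copies $\xi$. The weight bound follows from (4) and $w_{u_\nu}\le X_\nu$.

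Suppose edge $v$ is cut by $A_\nu$. Since $A_\nu$ lies in the subtree of $u_\nu$, either $v=u_\nu$, and we are done, or $v\succ u_\nu$.

Let $\eta$ be the deepest ancestor of $\nu$ that receives both $v$ and $p(v)$. Let $\eta'$ be its child toward $\nu$. Exactly one of the two vertices goes to $\eta'$. By (9), we must have $f_\xi(v)\ne f_\xi(p(v))$ for some $\xi$ that is either $\eta$ or a child of $\eta$ no later than $\eta'$ in the order.

The function $f_\xi$ is nonzero at $v$ or at $p(v)$, so $u_\xi\preceq v$. Thus $u_\xi$ and $u_{\eta'}$ lie on one root path, and the ordering rule gives $\xi\trianglelefteq\eta'\trianglelefteq\nu$. In particular $u_\xi\preceq u_\nu\prec v$, so $v\in Z_\xi$ by (F4).

By (F2), $\xi$ is not the root. It is therefore a child of a proper ancestor of $\nu$, and so $v\in F_\nu$. ∎

### 5.3 Bounding the loads

Fix a constraint $i$ and omit its index. Let $\deg_\nu(v)$ be the weight of the edges of $F_\nu$ incident with $v$. Define

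$$q_\nu(v)=a(x_\nu)\deg_\nu(v)+d(v,x_\nu),\qquad Q_\nu=\sum_{\xi\succeq\nu}\ \sum_{v\in A_\xi}q_\xi(v).$$

The charges $q_\nu(v)$ do not depend on the $\theta$'s. Each $S_x$ is the union of the sets $A_\nu$ with $x_\nu=x$, and Lemma 10 gives $\delta(A_\nu)\le\sum_{v\in A_\nu}\deg_\nu(v)$. Hence the left side of (1) is at most $Q_{\rm root}$.

Let $\Gamma=20kD^3h/\epsilon$. By Lemma 10, $\sum_v\deg_\nu(v)\le\Gamma X_\nu/(2D)$. With (F1), this gives

$$\sum_vf_\nu(v)\,q_\nu(v)\le\Gamma\,y(\nu).$$

Combining this with (10),

$$M_\nu:=\mathbb E[Q_\nu\mid A_\nu]\le\frac{4\Gamma}\epsilon\,Y(\nu).$$

Put $W_\nu=\sum_{v\in A_\nu}q_\nu(v)+\sum_{\nu'}M_{\nu'}$. Then $\mathbb E[W_\nu\mid A_\nu]=M_\nu$. By (P3), we always have

$$0\le W_\nu\le\frac{4\Gamma}\epsilon\Bigl(y(\nu)+\sum_{\nu'}Y(\nu')\Bigr)\le\frac{4\Gamma k}\epsilon\,Y(\nu)\le B:=\frac{12k\Gamma}\epsilon.$$

Let $s=1/(4hB)$. We claim that for $|\nu|=j$,

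$$\mathbb E[e^{sQ_\nu}\mid A_\nu]\le e^{C_jsM_\nu}.\tag{11}$$

At level $h$ this is an equality. At other levels, condition also on $\theta_\nu$. The variables $Q_{\nu'}$ are then independent. By induction, the conditional expectation of $e^{sQ_\nu}$ is at most $e^{C_{j+1}sW_\nu}$. The exponent is at most $1/(2h)$, so (8) bounds this by $1+C_jsW_\nu$. Averaging over $\theta_\nu$ proves (11).

At the root, (11) gives $\mathbb E\,e^{sQ_{\rm root}}\le e^{2sB}<2$. Set $\beta=4hB\ln(4|I|)$. By Markov's inequality, $\Pr[Q_{\rm root}>\beta]\le1/(2|I|)$. So with probability at least $1/2$, every left side of (1) is at most $\beta$. We check this and repeat if necessary.

Finally, $\epsilon^{-1}=O(Dh^3)$ and $k=O(Dh^5\log N)$, so

$$\beta=O(k^2D^3h^2\epsilon^{-2}\log N)=O(D^7h^{18}\log^3N).$$

This proves Theorem 4, and with it Theorem 1 and Corollary 3. ∎

## 6. Hardness of single-path routing

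**Proof of Theorem 2.** We reduce from 3-colorability of a graph with $m$ edges and no isolated vertices. Fix an integer $\rho\ge2$ and put $Q=4m\rho^2$.

*Substrate.* There are nodes $C_1,C_2,C_3$, and nodes $A_{ij},B_{ij}$ for each ordered pair of distinct colors. Each $A_{ij}$ offers $m$ units of resource 1, and each $B_{ij}$ offers $m$ units of resource 2. All other node capacities are zero.

Join $A_{ij}$ to $B_{ij}$ by a *wide* link of capacity $m\rho$. Join $A_{ij}$ to $C_i$, and $B_{ij}$ to $C_j$, by $mQ$ parallel unit links each. Call the component of unit links containing $C_i$ *region $i$*. Exactly four wide links leave each region, with total capacity $4m\rho$.

*Request.* Take the vertices of the input graph, with no resource demands. For each edge $e=uv$, add vertices $a_e$ and $b_e$ demanding one unit of resource 1 and resource 2, respectively. Join $a_e$ to $b_e$ by an edge of demand $\rho$. Join $u$ to $a_e$, and $v$ to $b_e$, by $Q$ parallel unit edges each.

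Given a proper coloring $\chi$, place each $u$ on $C_{\chi(u)}$. For $e=uv$, place $a_e$ on $A_{\chi(u)\chi(v)}$ and $b_e$ on $B_{\chi(u)\chi(v)}$. Direct routing has congestion at most 1.

Conversely, suppose a single-path embedding has congestion below $\rho$. The edge $a_eb_e$ cannot use a unit link, and the wide links form a matching. So $a_e$ and $b_e$ lie on $A_{ij}$ and $B_{ij}$ for a single pair $i\ne j$.

If $u$ lay outside region $i$, then $Q$ units would cross a cut of capacity $4m\rho$, giving congestion at least $\rho$. Hence $u$ lies in region $i$, and likewise $v$ lies in region $j$. The regions therefore define a proper coloring.

Here $N=O(m^2\rho^2)$. Taking $\rho$ to be a sufficiently large constant power of $m$ gives $\rho\ge N^{1/2-\varepsilon}$. The same argument works for simple graphs after subdividing the parallel edges. ∎

## 7. Open questions

Three questions remain. The first is to reduce the exponent in Theorem 1. The second is to handle exponentially large bandwidths in polynomial time. The third is to extend Corollary 3(a) to link costs on arbitrary substrates. Placement costs already extend, since they add only one constraint of the form (1).
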